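\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Uniqueness for Lotka--Volterra segregation]{A sharp criterion for uniqueness in the Lotka--Volterra segregation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

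\begin{abstract}
We consider the Dirichlet problem for the system $\Delta u_i=\kappa u_i\sum_{j\ne i}a_{ij}u_j$ and for the free boundary problem obtained as $\kappa\to\infty$. Both are known to have a unique solution when the matrix $(a_{ij})$ is symmetric. We prove that, in any smooth bounded simply connected planar domain, each of them is uniquely solvable for all data if and only if the matrix can be made symmetric by rescaling the densities. For every other matrix we give an explicit boundary datum for which there are infinitely many segregated limits, and for which the number of solutions of the system tends to infinity with $\kappa$. Arbitrarily many solutions also occur, in suitable domains, in every higher dimension. The solutions arise from the splitting of a spiral junction of six phases into four triple junctions.
\end{abstract}

\maketitle

\section{Introduction}
A basic model for $k\ge3$ populations which diffuse in a bounded smooth domain $\Om\subset\R^n$ and compete with each other is the Lotka--Volterra system
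\begin{equation}\label{system}
\begin{cases}
\Delta u_i=\kappa\,u_i\displaystyle\sum_{j\neq i}a_{ij}u_j,\quad u_i\ge0&\text{in }\Om\\
u_i=\varphi_i&\text{on }\p\Om,
\end{cases}\qquad i=1,\dots,k.
\end{equation}
Here $a_{ij}>0$ measures the damage caused to the population $i$ by the population $j$, the parameter $\kappa>0$ is the strength of the competition, and the $\varphi_i$ are non-negative continuous functions with $\varphi_i\varphi_j=0$ for $i\ne j$. Conti, Terracini and Verzini \cite{CTV1} proved that solutions exist and that, along subsequences, they converge as $\kappa\to\infty$ to solutions of the free boundary problem
\begin{equation}\label{limit}
\begin{cases}
u_i\ge0,\quad u_iu_j=0\ \text{ for }j\neq i&\text{in }\Om\\
\Delta u_i\geq0&\text{in }\Om\\
\Delta\Big(u_i-\displaystyle\sum_{j\ne i}\frac{a_{ij}}{a_{ji}}u_j\Big)\le0&\text{in }\Om\\
u_i=\varphi_i&\text{on }\p\Om.
\end{cases}
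\end{equation}

This paper deals with the question of whether the boundary values determine the solutions of \eqref{system} and \eqref{limit}. For symmetric competition, $a_{ij}=a_{ji}$, they do. This was shown in \cite{CTV2} for the limit problem with three populations in the plane, and by Wang and Zhang \cite{WZ} for both problems in general; see also \cite{AB}. In that case the free boundary is well understood too \cite{CKL}. These results extend at once to the matrices which become symmetric when each $u_i$ is multiplied by a constant, that is, to those satisfying the cycle condition
\begin{equation}\label{cycle}
a_{ij}\,a_{jl}\,a_{li}=a_{ji}\,a_{lj}\,a_{il}\qquad\text{for all distinct }i,j,l.
\end{equation}

Less is known when \eqref{cycle} fails. The closest earlier work is that of Terracini, Verzini and Zilio \cite{TVZ}, who found that in the plane the interfaces then meet along logarithmic spirals. Rotating spirals for the parabolic problem were constructed in \cite{STVZ}. As far as we know, uniqueness had not been decided in the asymmetric case, either for \eqref{system} or for \eqref{limit}.

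We prove that \eqref{cycle} is also necessary for uniqueness. In fact, an arbitrarily small violation of \eqref{cycle} produces, in every smooth bounded simply connected planar domain, one boundary datum with infinitely many segregated limits. For this datum the number of solutions of \eqref{system} tends to infinity with $\kappa$, and any finite number of them survive a small perturbation of the datum.

Let us explain where these solutions come from. It is enough to consider three populations in the unit disc. Set
\begin{equation}\label{alpha}
\alpha:=\frac1{2\pi}\log\frac{a_{12}a_{23}a_{31}}{a_{21}a_{32}a_{13}}\neq0.
\end{equation}
As in \cite{TVZ}, the densities can be assembled, with suitable weights and alternating signs, into one multivalued harmonic function. We prescribe its boundary values to be
$$e^{2\alpha\theta}(\cos3\theta+t),\qquad |t|<1,$$
so that the populations occupy six arcs in the order $1,2,3,1,2,3$. For $t=0$ one solution is given by $\re z^{3-2\ii\alpha}$, whose six nodal domains spiral into the origin. This junction can split into four triple junctions, one at the origin and three at a small distance $\rho$ from it. We show that the outer ones have to lie close to logarithmic spirals, and that such a configuration fits the boundary values only if
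\begin{equation}\label{osc}
t=c\,\rho^3\big(\cos(2\alpha\log\rho+c')+o(1)\big),\qquad c>0.
\end{equation}
The right-hand side changes sign infinitely many times as $\rho\to0$, and each change of sign gives a solution with $t=0$. The distance between consecutive zeros in the variable $\log \rho$ is about $\pi/(2|\alpha|)$, which is consistent with uniqueness for $\alpha=0$.

Relation \eqref{osc} is obtained as a necessary condition, from a Riemann--Hilbert problem. Existence, for \eqref{limit} and \eqref{system} at the same time, is then a consequence of degree theory. The degree is computed among configurations with a threefold symmetry, and a congruence modulo $3$ allows us to remove the symmetry from the coefficients and from the domain. In this way no expansion of the solutions of \eqref{system} near the interfaces is needed.

\subsection{Organization of the paper}
Section \ref{classsec} contains the basic properties of \eqref{limit} and the notation. Theorems \ref{criterion}, \ref{planar} and \ref{higher} are stated in Section \ref{mainsec}, and the classical tools that we use are collected in Section \ref{backsec}. In Section \ref{structsec} we describe the free boundary for our boundary data, and in Section \ref{junctsec} we locate its junctions. Theorem \ref{planar} is proven in Section \ref{proofsec}, and the other two theorems in Section \ref{lastsec}. The Appendix recalls why \eqref{cycle} implies uniqueness.

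\section{The class $\cS$. Notation}\label{classsec}
We write
$$\lambda_{ij}:=\frac{a_{ij}}{a_{ji}},\qquad \hat u_i:=u_i-\sum_{j\ne i}\lambda_{ij}u_j.$$

\begin{defn}
A datum $\varphi\in C(\p\Om)^k$ is \emph{admissible} if $\varphi_i\ge0$ and $\varphi_i\varphi_j=0$ for $i\ne j$. We denote by $\cS(\varphi)$ the set of $u\in C(\overline\Om)^k$ which satisfy \eqref{limit} in the sense of distributions.
\end{defn}

\begin{remark}\label{twophase}
In an open set where all the densities other than $u_i$ and $u_j$ vanish, $u_i-\lambda_{ij}u_j$ is harmonic, because it equals both $\hat u_i$ and $-\lambda_{ij}\hat u_j$. In particular $u_i$ is harmonic in $\{u_i>0\}$.
\end{remark}

We will also need the following variant of \eqref{system}, in which $q>0$ and $V$ are continuous in $\overline\Om$:
\begin{equation}\label{general}
\Delta u_i=Vu_i+\kappa\,q\,u_i\sum_{j\ne i}a_{ij}u_j,\quad u_i\ge0\quad\text{in }\Om,\qquad u_i=\varphi_i\quad\text{on }\p\Om.
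\end{equation}
The next two lemmas are versions of the convergence theorem of \cite{CTV1} and of the clean-up lemma of \cite{CKL}. We include short proofs.

\begin{lem}\label{compact}
Let $\varphi^m\in C(\p\Om)^k$ be non-negative and converge uniformly to an admissible $\varphi$. Assume that either $u^m\in\cS(\varphi^m)$, or $u^m$ solves \eqref{general} with datum $\varphi^m$ and coefficients such that
$$\kappa_m\to\infty,\qquad \|V_m\|_{\infty}\to0,\qquad q_ma^m_{ij}\ge c>0,\qquad a^m_{ij}/a^m_{ji}=\lambda_{ij}.$$
Then a subsequence of $u^m$ converges uniformly to an element of $\cS(\varphi)$.
\end{lem}
\begin{proof}
By the maximum principle the $u^m$ are uniformly bounded for large $m$. A direct computation then gives $\Delta u^m_i\ge-o(1)$ and $\Delta\hat u_i^m\le o(1)$. Hence a subsequence converges in $L^1$ to some $u$ with $\Delta u_i\ge0\ge\Delta\hat u_i$. Testing the equation with a cut-off function, we see that $u_iu_j=0$ a.e. Thus the subharmonic representative of $u_i$ and the positive part of the superharmonic representative of $\hat u_i$ agree a.e. Every point is a Lebesgue point of a bounded subharmonic function, so they agree everywhere. The first is upper and the second is lower semicontinuous, and therefore $u_i$ is continuous in $\Om$.

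The mean value inequalities now give $u_i^m\le u_i+o(1)$ and $u_i^m\ge(\hat u^m_i)^+\ge u_i-o(1)$, locally uniformly. Finally, if $H$ denotes the harmonic extension,
$$(H\hat\varphi_i)^+-o(1)\le u_i^m\le H\varphi_i+o(1)\quad\text{uniformly in }\Om.$$
Since $(H\hat\varphi_i)^+=H\varphi_i=\varphi_i$ on $\p\Om$, the convergence is uniform in $\overline\Om$.
\end{proof}

\begin{lem}\label{cleanup}
Let $k=3$ and let $u^m\in\cS(\varphi^m)$ converge uniformly to $u$. Assume that $u_3=0$ near $x_0\in\Om$ and that $\nabla(u_1-\lambda_{12}u_2)(x_0)\neq0$. Then $u_3^m=0$ in a fixed neighborhood of $x_0$ for all large $m$.
\end{lem}
\begin{proof}
We may assume that the gradient has length one. Set $h:=u^m_1-\lambda_{12}u^m_2$ and $w:=u_3^m$. Suppose that for some affine function $\ell$ with $|\nabla\ell|\ge1/2$,
\begin{equation}\label{flat}
|h-\ell|\le\ep r\quad\text{and}\quad w\le\ep r\qquad\text{in }B_r(x).
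\end{equation}
Since $h=0$ where $w>0$, the subharmonic function $w$ is supported in a slab of width $4\ep r$. Hence $w\le C\ep^2r$ in $B_{r/2}(x)$. Moreover $h-\lambda_{13}w$ is superharmonic and $h+\lambda_{12}\lambda_{23}w$ is subharmonic, so $h$ differs by at most $C\ep^2r$ from its harmonic replacement in $B_{r/2}(x)$. The first order Taylor polynomial $\ell'$ of the replacement at $x$ satisfies $|\nabla\ell'-\nabla\ell|\le C\ep$ and, for $s\le1/4$,
$$|h-\ell'|\le C(s^2\ep+\ep^2)r\quad\text{in }B_{sr}(x).$$
If $s$ is fixed small and $\ep$ is small enough, \eqref{flat} holds again with $sr$, $\ep/2$ and $\ell'$. The gradients stay above $1/2$ if the first has length one, so we can iterate and obtain $w(x)=0$. For a fixed small $r$ and large $m$, the iteration can be started at every $x\in B_r(x_0)$.
\end{proof}

\subsection{Notation}\label{notation}
Assume that \eqref{cycle} fails, say for the indices $1,2,3$. Let $\alpha$ be as in \eqref{alpha} and set
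$$\lambda:=e^{2\pi\alpha/3},\qquad\Lambda:=\max(\lambda,\lambda^{-1}),\qquad\sigma:=\tfrac12-\ii\alpha,\qquad\tau:=3-2\ii\alpha.$$
Replacing $u_i$ by $c_iu_i$ turns $a_{ij}$ into $a_{ij}/c_j$ and $\lambda_{ij}$ into $\lambda_{ij}c_i/c_j$. We can therefore assume that
\begin{equation}\label{normal}
\lambda_{12}=\lambda_{23}=\lambda_{31}=\lambda.
\end{equation}
A population with zero boundary values vanishes identically. Until the last step of Section \ref{proofsec} we take $k=3$, we read the indices of $u_i$ and $\lambda_{ij}$ modulo $3$, and the domain is the unit disc $D\subset\mathbb C$.

For $|t|<1$ let $g_t(\theta):=e^{2\alpha\theta}(\cos3\theta+t)$, and let $I_j$ be the component of $\{g_t\neq0\}$ containing $j\pi/3$. We regard $I_j$ as an arc of $\p D$, which depends only on $j$ modulo $6$. The admissible Lipschitz datum $\varphi^t$ is defined by
\begin{equation}\label{data}
\varphi^t_j(e^{\ii\theta}):=(-\lambda)^{-j}g_t(\theta)=e^{2\alpha s}\big(\cos3s+(-1)^jt\big)\quad\text{for }\theta=\frac{j\pi}3+s\in I_j,
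\end{equation}
and by $\varphi^t_j=0$ outside $I_j\cup I_{j+3}$. The isometry
$$(\cR u)_i(z):=u_{i-1}(e^{-\ii\pi/3}z)$$
of $X:=C(\overline D)^3$ maps $\cS(\varphi^t)$ onto $\cS(\varphi^{-t})$, and $\cR^2$ has order $3$. We call $u$ \emph{symmetric} if $\cR^2u=u$, and we denote by $X_{\rm sym}$ the subspace of symmetric functions.

\section{Main results}\label{mainsec}
\begin{thm}\label{criterion}
Let $\Om\subset\R^2$ be a bounded, smooth, simply connected domain. The following are equivalent:
\begin{itemize}
\item[(a)] the cycle condition \eqref{cycle} holds;
\item[(b)] \eqref{system} has exactly one solution for every $\kappa>0$ and every admissible $\varphi$;
\item[(c)] $\cS(\varphi)$ has exactly one element for every admissible $\varphi$.
\end{itemize}
\end{thm}

The new part of Theorem \ref{criterion} is the necessity of (a). It follows from the next result.

\begin{thm}\label{planar}
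Let $\Om$ be as in Theorem \ref{criterion} and assume that \eqref{cycle} fails. Then there is a Lipschitz admissible datum $\varphi$ with the following properties.
\begin{itemize}
\item[(i)] $\cS(\varphi)$ contains infinitely many elements, each of which is the uniform limit of solutions of \eqref{system} along a sequence $\kappa\to\infty$.
\item[(ii)] For every $N$ there are $\eta,\kappa_0>0$ such that, if $\tilde\varphi$ is admissible and $\|\tilde\varphi-\varphi\|_\infty\le\eta$, then $\cS(\tilde\varphi)$ has at least $N$ elements, and \eqref{system} with datum $\tilde\varphi$ has at least $N$ solutions for every $\kappa\ge\kappa_0$.
\end{itemize}
\end{thm}

In (ii) one can choose $\tilde\varphi$ with $\tilde\varphi_i\not\equiv0$ for every $i$, and then all the $k$ densities solving \eqref{system} are positive in $\Om$.

\begin{thm}\label{higher}
Let $n\ge3$ and assume that \eqref{cycle} fails. For every $N$ there are a bounded smooth domain $\Om\subset\R^n$ and a Lipschitz admissible datum $\varphi$ such that $\cS(\varphi)$ has at least $N$ elements and \eqref{system} has at least $N$ solutions for all large $\kappa$.
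\end{thm}

Thus, in every dimension $n\ge2$, uniqueness holds for all domains and data exactly under \eqref{cycle}. For $n\geq 3$ our domains are solids of revolution, and we do not claim that uniqueness fails in every domain.

\section{Background: the fixed point index and conformal maps}\label{backsec}
Let $\|V\|_\infty\le1$. For $u\in X$ let $\cT u:=w$ be the solution of the linear problems
\begin{equation}\label{Tmap}
\Delta w_i=Vw_i+\kappa\,q\,w_i\sum_{j\ne i}a_{ij}u_j^+\quad\text{in }D,\qquad w_i=\varphi_i\ge0\quad\text{on }\p D.
\end{equation}
The map $\cT$ is completely continuous, its range is bounded by the maximum principle, and its fixed points are the solutions of \eqref{general}. If $\cU$ is open and $\p\cU$ contains no fixed point, the Leray--Schauder index $\ind(\cT,\cU)$ is defined, and $\ind(\cT,X)=1$. Besides additivity, excision, homotopy invariance and reduction to a subspace containing the range, we use the following congruence, see \cite{IV,KZ}.

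\begin{thm}\label{modp}
Let $A$ be a linear isometry of prime order $p$ of a Banach space, and let $Y$ be its subspace of fixed vectors. Let $\cU$ be a bounded open set invariant under $A$, and let $\cT$ be a completely continuous map which commutes with $A$ and has no fixed point on $\p\cU$. Then
$$\ind(\cT,\cU)\equiv\ind(\cT|_Y,\cU\cap Y)\pmod p.$$
\end{thm}

We also use three classical facts from complex analysis, see \cite{Pom,Rud}. First, a bounded non-constant holomorphic function in $D$ has radial limits a.e., and takes each value as a radial limit only on a null set. Second, let $\psi$ map $D$ conformally onto a bounded domain, and let $\Ga$ be an open analytic boundary arc such that, near each point of $\Ga$, the domain coincides with one side of $\Ga$. Then $\psi^{-1}$ extends to a homeomorphism of $\Ga$ onto an open arc of $\p D$. Third, by Rad\'o's theorem, a continuous function which is holomorphic outside its zero set is holomorphic.

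\section{Structure of the free boundary}\label{structsec}
Let $u\in\cS(\varphi^t)$ with $|t|<1$. For $j\in\Z/6\Z$ let $\Om_j$ be the component of $\{u_j>0\}\cap D$ adjacent to $I_j$. By the maximum principle there are no other components. Each $\Om_j$ is connected and reaches $\p D$, and therefore
\begin{equation}\label{jordan}
\text{a Jordan curve in $D$ which does not meet $\Om_j$ encloses no point of $\Om_j$.}
\end{equation}
We say that $u$ \emph{has six phases} if the sets $\Om_j$ are distinct. In that case $v_j:=u_j\chi_{\Om_j}$ is continuous and subharmonic, with boundary values $\varphi^t_j\chi_{I_j}$. A \emph{junction} is a point of $D$ which lies in the closure of at least three of the $\Om_j$. Let $T$ be the set of junctions and set
$$\Ga_{jl}:=(\p\Om_j\cap\p\Om_l\cap D)\setminus T,\qquad j\neq l.$$
We denote by $\cG(u)$ the graph with vertices in $\Z/6\Z$ in which $j\sim l$ when $\Ga_{jl}\ne\emptyset$.

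That junctions are isolated spiral points was discovered in \cite{TVZ}. We need an exact local formula, for data in which each population occupies two arcs, so we give a complete proof.

\begin{prop}\label{structure}
Let $u\in\cS(\varphi^t)$ have six phases. Then:
\begin{itemize}
\item[(a)] Each non-empty $\Ga_{jl}$ is an open analytic arc, near which $v_j-\lambda_{jl}v_l$ is harmonic with non-zero gradient. The disc is the union of $T$, the $\Om_j$ and the $\Ga_{jl}$.
\item[(b)] The function $v_j-\Lambda\sum_{l\sim j}v_l$ is superharmonic in $D$.
\item[(c)] $\cG(u)$ consists of the hexagon $0,1,\dots,5$ and of non-crossing diagonals.
\item[(d)] The junctions correspond bijectively to the faces into which the diagonals divide the hexagon. Let a face have vertices $j_0,\dots,j_{h-1},j_h=j_0$ in counterclockwise order. Then exactly these phases meet at its junction $z_*$, and near $z_*$ each $v_{j_s}$ is a real multiple of a branch of $\re\zeta^\nu$, where $\zeta$ is holomorphic with a simple zero at $z_*$ and
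$$\nu=\frac h2-\frac{\ii}{2\pi}\sum_{s=0}^{h-1}\log\lambda_{j_sj_{s+1}}.$$
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1: The interfaces.}
Let $x\in(\p\Om_j\cap D)\setminus T$. By Remark \ref{twophase} and the strong maximum principle, two different populations are present near $x$. Hence $x\in\Ga_{jl}$ for some $l\not\equiv j$ modulo $3$, and $v_j-\lambda_{jl}v_l$ is harmonic near $x$. If its gradient vanished at $x$, at least four sectors would meet there, belonging alternately to $\Om_j$ and $\Om_l$. Joining two sectors of $\Om_j$ within $\Om_j$, we would contradict \eqref{jordan}. So $\Ga_{jl}$ is an analytic curve, and by \eqref{jordan} it has no closed component.

Given two points of $\Ga_{jl}$, join them by a path in $\Om_j$ and by a path in $\Om_l$, both transversal to $\Ga_{jl}$. By \eqref{jordan}, the closed region bounded by these paths meets no other phase. In it, the zero set of $v_j-\lambda_{jl}v_l$ is a compact one-dimensional manifold whose boundary consists of the two given points. Thus $\Ga_{jl}$ is connected. Similarly, $v_j$ is harmonic, hence positive, inside any Jordan curve contained in $\Om_j$. So $\Om_j$ is simply connected.

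\medskip
{\bf Step 2: No flux reaches the junctions.}
Let $\psi_j:D\to\Om_j$ be a conformal map, with radial limits $\psi_j^*$. Let $J_j$ and $J_{jl}$ be the open arcs of $\p D$ which correspond to $I_j$ and $\Ga_{jl}$. The positive harmonic function $\tilde v_j:=v_j\circ\psi_j$ tends to zero on $\p D\setminus\overline{J_j}$. It extends across this arc by reflection, with $\p_r\tilde v_j<0$ there. Set $\mu_j:=\Delta v_j$. For $0\le\phi\in C_c^\infty(D)$,
\begin{equation}\label{flux}
\int\phi\,d\mu_j=-\int_D\nabla\tilde v_j\cdot\nabla(\phi\circ\psi_j)=\int_{\p D\setminus\overline{J_j}}\phi(\psi_j^*)\,|\p_r\tilde v_j|\,ds.
\end{equation}
The first equality is the conformal invariance of the Dirichlet integral, as $v_j\in H^1_{\rm loc}(D)$. For the second, we remove the two endpoints of $J_j$ with a logarithmic cut-off and integrate by parts in discs of radius $r\to1$.

By \eqref{flux}, $\mu_j$ has no atoms and is carried by the set $A_j$ of radial limits of $\psi_j$. The inequality $\Delta\hat u_j\le0$ gives $\mu_j\le\Lambda\sum_{l\ne j}\mu_l$. Hence $\mu_j$ is carried by $\bigcup_{l\ne j}A_j\cap A_l$. Now $A_j\cap A_l\cap T$ has at most two points. Indeed, the images of the radii leading to three such points would form three paths from $\psi_j(0)$ to $\psi_l(0)$, disjoint except for their ends. One of them is enclosed by the other two, so by \eqref{jordan} it contains no junction. We conclude that $\mu_j(T)=0$.

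Since $\mu_j=\lambda_{jl}\mu_l$ on $\Ga_{jl}$, (b) follows. Next, consider
$$E_j:=\p D\setminus\Big(J_j\cup\bigcup_lJ_{jl}\Big).$$
The radial limits of $\psi_j$ on $E_j$ are junctions or endpoints of the arcs $I_l$. By \eqref{flux}, $E_j$ has measure zero. Being the complement of finitely many arcs, $E_j$ is finite.

\medskip
{\bf Step 3: Consecutive phases are adjacent.}
Let $p$ be the common endpoint of $I_j$ and $I_{j+1}$. The function $-\lambda\hat u_{j+1}$ is subharmonic and its positive part dominates $v_j$. Near $p$ its boundary values are $(-\lambda)^{-j}g_t$, which is smooth and vanishes at $p$. Therefore $v_j((1-s)p)\le Cs$. If $j\not\sim j+1$, the boundary values near $p$ of the superharmonic function in (b) are the positive part of $(-\lambda)^{-j}g_t$. As $g_t$ has simple zeros, the Poisson formula gives $v_j((1-s)p)\ge cs\log(1/s)$ for small $s$, a contradiction.

\medskip
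{\bf Step 4: A drawing of the graph.}
Choose one point on each $I_j$ and on each non-empty $\Ga_{jl}$. Join $\psi_j(0)$ to the chosen points on $\p\Om_j$ by images of radii. We obtain a plane drawing of $\cG(u)$, together with six spokes which connect its vertices to $\p D$. By Step 3 the drawing contains the hexagon. The spokes cut the part of $D$ outside the hexagon into six regions, each with only two vertices on its boundary. Hence the diagonals lie inside the hexagon, and (c) follows. Since the phases are connected,
\begin{equation}\label{faces}
\text{a region of the drawing meets $\Om_j$ only if $j$ is one of its vertices.}
\end{equation}
In particular, the six outer regions contain no junction, and by Remark \ref{twophase} they are covered by the phases and their interfaces.

\medskip
{\bf Step 5: The inner faces.}
Let $Q$ be an inner face of the drawing and let $j=j_s$ be one of its vertices. Then $\psi_j^{-1}(Q\cap\Om_j)$ is the sector between two consecutive radii of Step 4. Since $E_j$ is finite, the arc of this sector consists of a piece of $J_{jj_{s+1}}$, one point $\xi_j\in E_j$, and a piece of $J_{jj_{s-1}}$, in counterclockwise order. Let $f_j$ be holomorphic in $\Om_j$ with $\re f_j=v_j$. The function $f_j\circ\psi_j$ extends holomorphically across the arc, and we normalize it to vanish at $\xi_j$. Its imaginary part decreases strictly along the arc. Therefore
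$$\arg f_j=\frac\pi2\ \text{ on }\Ga_{jj_{s+1}}\cap Q,\qquad\arg f_j=-\frac\pi2\ \text{ on }\Ga_{jj_{s-1}}\cap Q.$$
Moreover $f_j(z)\to0$ as $z$ approaches the relatively closed set
$$K:=Q\setminus\Big(\bigcup_l\Om_l\cup\bigcup_{l,l'}\Ga_{ll'}\Big).$$

On the arc $\Ga_{jj_{s+1}}\cap Q$, the functions $f_j$ and $-\lambda_{jj_{s+1}}f_{j_{s+1}}$ differ by a constant. Both tend to zero at its inner end, so they coincide. Using the principal logarithm, define
$$L:=\log f_{j_s}+\ii\pi s+\sum_{r<s}\log\lambda_{j_rj_{r+1}}\quad\text{in }Q\cap\Om_{j_s},\qquad 0\le s<h.$$
Then $L$ is holomorphic across each interface in $Q$ except the last one, where it jumps by $2\pi\ii\nu$. Hence $\zeta:=e^{L/\nu}$ is holomorphic and non-zero in $Q\setminus K$. Since $\im L$ is bounded and $\re(1/\nu)>0$, we have $\zeta\to0$ at $K$. By Rad\'o's theorem, the extension of $\zeta$ by zero is holomorphic in $Q$. Finally, $\zeta$ extends without zeros across $\p Q$, along which $L/\nu$ increases by $2\pi\ii$. So $K$ is a single point and a simple zero of $\zeta$. This proves (d) and completes the proof of (a).
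\end{proof}

We call a configuration with six phases \emph{even} if the diagonals of $\cG(u)$ form the triangle $0,2,4$, and \emph{odd} if they form the triangle $1,3,5$. By \eqref{normal}, in both cases there are
\begin{equation}\label{exponents}
\text{one junction $z_0$ with $\nu=1+\bar\sigma$ and three junctions $z_1,z_2,z_3$ with $\nu=1+\sigma$.}
\end{equation}
If there is no diagonal, there is a single junction, with $\nu=\tau=1+\bar\sigma+3\sigma$. In that case we let $z_0,\dots,z_3$ all be equal to it.

\begin{lem}\label{stable}
Let $u^m\in\cS(\varphi^{t_m})$ converge uniformly to $u\in\cS(\varphi^t)$, $|t|<1$, and let $u$ have six phases.
\begin{itemize}
\item[(a)] If the $u^m$ have six phases, their junctions accumulate only at junctions of $u$.
\item[(b)] If $u$ is even or odd, so is $u^m$ for large $m$, and the junction of each face converges to the corresponding junction of $u$.
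\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{cleanup} and Remark \ref{twophase}, near a point of $\Ga_{jl}$ the configuration $u^m$ consists, for large $m$, of two populations separated by one arc, which is $C^1$ close to $\Ga_{jl}$. Hence the drawing of Step 4 for $u$, slightly modified where it crosses the interfaces, passes in the same way through the phases of $u^m$. In particular \eqref{faces} holds for $u^m$ and this drawing. So the junctions of $u^m$ lie inside its hexagon, and they cannot accumulate in $\Om_j$ or on $\Ga_{jl}$. This gives (a).

Let $u$ be even; the odd case is the same. The path from $I_2$ to $I_4$ through the edge $2\sim4$ avoids $\{u^m_0>0\}$ and separates $I_0$ from $I_3$. The other two diagonals act in the same way, so $u^m$ has six phases. Its graph contains $\cG(u)$, which is a triangulation, and hence equals it. By \eqref{faces}, the junction of $u^m$ associated with a face lies in that face of the drawing, and (b) follows from (a).
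\end{proof}

A symmetric $u\in\cS(\varphi^t)$ has six phases. Otherwise, by symmetry, each pair of opposite arcs would be joined within its own population, and the three paths would cross. The graph of $u$ is invariant under $j\mapsto j+2$, so $u$ is even, odd, or has no diagonal. In all cases, setting $\omega:=e^{2\pi\ii/3}$, we can write
\begin{equation}\label{symjunctions}
z_0=0,\qquad z_j=\ep\,\omega^j\quad(j=1,2,3),
\end{equation}
where $\ep\in D$ vanishes exactly when there is no diagonal. We define the \emph{signed size} of $u$ by $R(u):=|\ep|$ if $u$ is even, and $R(u):=-|\ep|$ otherwise. By Lemma \ref{stable}, $R(u)$ and $b(u):=\ep^3$ depend continuously on $u$. Also, $R(\cR u)=-R(u)$.

\begin{lem}\label{ends}
There is $t_0\in(0,1)$ such that every symmetric element of $\cS(\varphi^{t_0})$ is even, and every symmetric element of $\cS(\varphi^{-t_0})$ is odd.
\end{lem}
\begin{proof}
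If $u$ is not even, $v_0-\Lambda(v_1+v_5)$ is superharmonic by Proposition \ref{structure}(b). By \eqref{data}, its mean on $\p D$ is positive when $t$ is close to $1$. Then $u_0(0)>0$, and by symmetry $u_2(0)>0$, which is impossible. For the second statement apply $\cR$.
\end{proof}

\section{The position of the junctions}\label{junctsec}
Set $\sigma_0:=\bar\sigma$ and $\sigma_1=\sigma_2=\sigma_3:=\sigma$, so that $\sum\sigma_l=\tau-1$. The numbers $e^{2\pi\ii\sigma_l}$ are real. Hence any two branches of $\prod_l(z-z_l)^{\sigma_l}$ differ by a real factor.

Given $t\in\R$ and $z_0,\dots,z_3\in D$, we define, with principal branches,
$$P(s):=\prod_{l=0}^3(1-z_ls)^{\sigma_l},\qquad\frac1{P(s)}=\sum_{m\ge0}p_ms^m,\qquad P^*(z):=\overline{P(\bar z)}.$$
Each $p_m$ is a homogeneous polynomial of degree $m$ in the $z_l$, and
\begin{equation}\label{p12}
p_0=1,\qquad p_1=\sum_l\sigma_lz_l,\qquad 2p_2=p_1^2+\sum_l\sigma_lz_l^2.
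\end{equation}
On $\p D$ we have $|P^*(z)|^{-2}=\sum_{m\in\Z}w_mz^{-m}$, where
$$w_m=\sum_{r\ge0}p_{r+m}\overline{p_r}\quad(m\ge0),\qquad w_{-m}=\overline{w_m}.$$
The Fourier coefficients of $\big(2\alpha t+\re(\ii\tau z^3)\big)|P^*(z)|^{-2}$ are therefore
$$c_m=2\alpha t\,w_{-m}+\frac{\ii}2\big(\tau w_{3-m}-\bar\tau w_{-3-m}\big).$$
Finally, we set
\begin{equation}\label{G}
G(z):=-2\ii\,P^*(z)\sum_{m\ge3}c_mz^{m-3}.
\end{equation}
This function is holomorphic in $D$ and depends smoothly on $t,z_0,\dots,z_3$. It is identically equal to $\tau$ when all the $z_l$ vanish.

\begin{lem}\label{RH}
Let $u\in\cS(\varphi^t)$ have six phases and be even, odd or without diagonals. Then $u$ is determined by $t$ and $z_0,\dots,z_3$, and
\begin{equation}\label{moments}
c_0=c_1=c_2=0.
\end{equation}
If $z_j\neq z_0$ and the open segment from $z_0$ to $z_j$ contains no junction, then along this segment
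\begin{equation}\label{periods}
\re\int_{z_0}^{z_j}G(z)\prod_{l=0}^3(z-z_l)^{\sigma_l}\,dz=0.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{faces}, the formula $U=(-\lambda)^j(v_j-\lambda v_{j+1})$ between the $j$-th and the $(j+1)$-th spoke, $j\in\Z$, defines a harmonic function on the universal cover of a collar of $\p D$. Its boundary values are $g_t$, so it is smooth up to the boundary. By Proposition \ref{structure}(a), $U$ continues harmonically along every path in $D\setminus T$, and in each phase every branch is a real multiple of the corresponding $v_j$.

Let $\Phi:=2\p_zU$. By Proposition \ref{structure}(d) and \eqref{exponents}, every branch of $\Phi\prod_l(z-z_l)^{-\sigma_l}$ extends holomorphically to the junctions. Since $D$ is simply connected, we obtain a holomorphic function $\tilde G$ in $D$ such that in the collar
$$\Phi=z^{\tau-1}P(1/z)\,\tilde G(z).$$
On $\p D$ we have $\re(\ii z\Phi)=\p_\theta U=g_t'=e^{2\alpha\theta}\big(2\alpha t+\re(\ii\tau z^3)\big)$. We also have $z^\tau=e^{2\alpha\theta}z^3$ and $P(1/z)=|P^*|^2/P^*$ there. Therefore
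$$\re\frac{\ii z^3\tilde G}{P^*}=\frac{2\alpha t+\re(\ii\tau z^3)}{|P^*|^2}\qquad\text{on }\p D.$$
The function $\ii z^3\tilde G/P^*$ is holomorphic in $D$ and vanishes to third order at $0$. This gives \eqref{moments} and $\tilde G=G$.

Thus $t$ and the junctions determine $v_j$ near $I_j$, and this determines $v_j$. Indeed, two candidates agree on the component of the intersection of their positivity sets which is adjacent to $I_j$. Hence both vanish on its boundary in $D$, and it is the whole positivity set of each.

Finally, the left-hand side of \eqref{periods} is a real multiple of the increment of a branch of $U$ along the segment. By Proposition \ref{structure}(d), this branch tends to zero at both ends.
\end{proof}

\begin{lem}\label{spiral}
There is $\rho_0>0$ such that, for each $\rho\in(0,\rho_0)$, at most one symmetric $u\in\bigcup_{|t|<1}\cS(\varphi^t)$ has $R(u)=\rho$. Its parameters $t$ and $b=b(u)$ satisfy
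\begin{equation}\label{asympt}
2\alpha t=-\re(\ii\tau\sigma b)+O(\rho^9),\qquad\arg b-2\alpha\log\rho+\vartheta(b)\in\pi\Z,
\end{equation}
where $\vartheta$ is a fixed smooth real function defined near $0$.
\end{lem}
\begin{proof}
By \eqref{symjunctions}, $P(s)=(1-bs^3)^\sigma$. Hence $w_0=1+O(\rho^6)$ and $w_3=\sigma b+O(\rho^9)$. The equation $c_0=0$ reads $2\alpha t\,w_0=-\re(\ii\tau w_3)$. It gives the first formula, and it shows that $t$ is a smooth function of $b$. Consequently $G$ is a smooth function of $b$ and $z^3$, and by Lemma \ref{RH} the number $b$ determines $u$.

Substitute $z=\ep s$ in \eqref{periods} for $j=3$. Since $e^{\ii\pi\sigma}$ is purely imaginary, we find that $\ep^\tau I(b)$ is real, where
$$I(b):=\int_0^1s^{\bar\sigma}(1-s^3)^\sigma G(\ep s)\,ds.$$
The function $I$ is smooth, and $I(0)=\frac\tau3B\big(\frac{1+\bar\sigma}3,1+\sigma\big)$. Euler's function $B$ does not vanish when its arguments have positive real part. So $\vartheta:=\arg I$ is smooth near $0$, and we obtain the second formula.

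For fixed small $\rho$, the quantity $\arg b+\vartheta(b)$ is strictly increasing in $\arg b$ and gains $2\pi$ in one turn. Hence at most two values of $b$ are possible, and at most two symmetric configurations have $|R|=\rho$. If $R(u)=\rho$, these are $u$ and $\cR u$, and $R(\cR u)=-\rho$.
\end{proof}

The last lemma of this section shows that the symmetry cannot be broken slightly.

\begin{lem}\label{isolated}
If $\rho_0$ is small enough and $u_*\in\cS(\varphi^0)$ is symmetric with $0<R(u_*)<\rho_0$, then every $u\in\cS(\varphi^0)$ sufficiently close to $u_*$ is symmetric.
\end{lem}
\begin{proof}
By Lemma \ref{stable}, $u$ is even and its junctions can be written as
$$z_l=\ep\,\xi_l,\qquad\xi_j=\omega^j+x+y\,\omega^{2j}\quad(j=1,2,3),$$
where $0<\rho:=|\ep|<\rho_0$, and $\delta:=|\xi_0|+|x|+|y|$ is as small as we wish. The constants below depend only on $\alpha$.

When $\delta=0$, the numbers $p_m$ and $w_m$ vanish unless $3$ divides $m$. By homogeneity, for $m=1,2,4,5$,
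$$p_m=O(\rho^m\delta),\qquad w_m=p_m+O(\rho^{m+2}\delta).$$
Since $t=0$, the equations $c_2=c_1=0$ read $\tau w_1=\overline{\tau w_5}$ and $\tau w_2=\overline{\tau w_4}$. Thus $p_1=O(\rho^3\delta)$ and $p_2=O(\rho^4\delta)$. As $\xi_1+\xi_2+\xi_3=3x$ and $\xi_1^2+\xi_2^2+\xi_3^2=6y+O(\delta^2)$, we get from \eqref{p12}
\begin{equation}\label{first}
\bar\sigma\xi_0+3\sigma x=O(\rho^2\delta),\qquad y=O(\rho^2\delta+\delta^2).
\end{equation}

Next, with $G$ given by \eqref{G} for $t=0$, consider
$$M_j:=\int_{\xi_0}^{\xi_j}G(\ep\xi)\prod_{l=0}^3(\xi-\xi_l)^{\sigma_l}\,d\xi,\qquad j=1,2,3.$$
Parametrizing the segments, we see that these are smooth non-zero functions of $(\ep,\xi_0,x,y)$ near the origin. When $\delta=0$, $G$ is a function of $z^3$. The substitution $\xi=\omega^js$ then shows that $M_j/M_3$ is real, because $e^{2\pi\ii(1+\bar\sigma)/3}$ is real. Let $\Theta_j$, $j=1,2$, be the determination of $\arg(M_j/M_3)$ modulo $\pi$ which vanishes for $\delta=0$. Its value changes by $O(\rho\delta)$ if $\ep$ is replaced by $0$.

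For $\ep=0$ we have $G=\tau$, and $M_j$ depends only on $y$ and $d:=\xi_0-x$. For $\ep=y=0$,
$$M_j=\tau\int_d^{\omega^j}(\xi-d)^{\bar\sigma}(\xi^3-1)^\sigma\,d\xi,$$
which is holomorphic in $d$, and
$$\p_d\log M_j\big|_{d=0}=\gamma\,\omega^{-j},\qquad\gamma:=-\bar\sigma\,\frac{B\big(\frac{\bar\sigma}3,1+\sigma\big)}{B\big(\frac{1+\bar\sigma}3,1+\sigma\big)}\neq0.$$
Therefore
$$\Theta_j=\im\big(\gamma d\,(\omega^{-j}-1)\big)+O(|y|+\rho\delta+\delta^2).$$
By \eqref{periods}, the three numbers $\ep^\tau M_j$ are purely imaginary, so $\Theta_1=\Theta_2=0$. The numbers $\omega^{-1}-1$ and $\omega^{-2}-1$ are linearly independent over $\R$. Using \eqref{first}, we obtain $\xi_0-x=O(\rho\delta+\delta^2)$.

Since $\bar\sigma+3\sigma\ne0$, this and \eqref{first} give $\delta\le C(\rho+\delta)\delta$, and hence $\delta=0$. Then $u$ and $\cR^2u$ have the same junctions, and they coincide by Lemma \ref{RH}.
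\end{proof}

\section{Proof of Theorem \ref{planar}}\label{proofsec}
Let $\cT_\kappa$ be the map \eqref{Tmap} for $V=0$, $q=1$, the datum $\varphi^t$ and the cyclic coefficients
$$a^*_{i,i+1}:=\lambda,\qquad a^*_{i+1,i}:=1.$$
These coefficients satisfy \eqref{normal}, and $\cT_\kappa$ commutes with $\cR^2$. We write $\ind_{\rm sym}$ for the index of its restriction to $X_{\rm sym}$.

Let $t_0$ be as in Lemma \ref{ends}, and let $\Sigma$ be the set of symmetric elements of $\bigcup_{|t|\le t_0}\cS(\varphi^t)$. It is compact by Lemma \ref{compact}. We extend $R$ from $\Sigma$ to a continuous function on $X_{\rm sym}$. Decreasing $\rho_0$, we may assume that $R>\rho_0$ on the elements of $\Sigma$ with $t=t_0$. By Lemma \ref{compact}, for large $\kappa$ the symmetric fixed points of $\cT_\kappa$ lie in any prescribed neighborhood of $\Sigma$, uniformly for $|t|\le t_0$. Hence, for $0<\rho<\rho_0$ and large $\kappa$,
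\begin{equation}\label{endindex}
\ind_{\rm sym}(\cT_\kappa,\{R>\rho\})=
\begin{cases}1&\text{if }t=t_0\\0&\text{if }t=-t_0.\end{cases}
\end{equation}
For the same reason, this index is constant, for large $\kappa$, on any closed interval of values of $t$ for which no element of $\Sigma$ has $R=\rho$.

\medskip
{\bf Step 1: An oscillating curve of solutions.}
By \eqref{endindex}, for each $\rho\in(0,\rho_0)$ some $u_\rho\in\Sigma$ has $R(u_\rho)=\rho$. It is unique by Lemma \ref{spiral}, and it depends continuously on $\rho$ because $\Sigma$ is compact. Let $t(\rho)$ be the corresponding value of $t$. For a continuous determination of $\arg b(u_\rho)$, the multiple of $\pi$ in \eqref{asympt} is constant. We obtain
$$t(\rho)=\frac{|\tau\sigma|}{2|\alpha|}\,\rho^3\big(\cos(2\alpha\log\rho+c')+O(\rho^3)\big)$$
for some constant $c'$, which is \eqref{osc}. Choose $\rho_0>\rho_1>\rho_2>\dots\to0$ such that $(-1)^mt(\rho_m)>0$ for $m\ge1$. The sets
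$$\Sigma_m:=\{u_\rho:\ \rho_{m+1}<\rho<\rho_m,\ t(\rho)=0\}\subset\cS(\varphi^0),\qquad m\ge1,$$
are non-empty, compact and pairwise disjoint.

\medskip
{\bf Step 2: The symmetric index.}
Take $t=0$ and $\kappa$ large, depending on $m$. If $t(\rho_m)<0$, we can move $t$ from $0$ to $t_0$ without changing the index on $\{R>\rho_m\}$, which is therefore $1$. If $t(\rho_m)>0$, we move $t$ to $-t_0$ and find that it is $0$. By additivity,
\begin{equation}\label{shell}
\ind_{\rm sym}(\cT_\kappa,\{\rho_{m+1}<R<\rho_m\})=\pm1.
\end{equation}

\medskip
{\bf Step 3: The full index.}
By Lemma \ref{isolated} and the continuity of $R$, the set $\Sigma_m$ is relatively open in the compact set $\cS(\varphi^0)$. So it has positive distance $d_m$ from the rest of $\cS(\varphi^0)$. Let $\cU_m$ be its $(d_m/3)$-neighborhood in $X$. The sets $\cU_m$ are invariant under $\cR^2$, their closures are pairwise disjoint, and
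\begin{equation}\label{nobdry}
\overline{\cU_m}\cap\cS(\varphi^0)=\Sigma_m\subset\cU_m.
\end{equation}
By Lemma \ref{compact}, for large $\kappa$ there is no fixed point on $\p\cU_m$, and $\cU_m$ contains the same symmetric fixed points as the set in \eqref{shell}. Theorem \ref{modp} gives
\begin{equation}\label{nonzero}
\ind(\cT_\kappa,\cU_m)\equiv\pm1\pmod3.
\end{equation}
In particular this index is not zero.

\medskip
{\bf Step 4: General coefficients.}
We return to the given matrix $(a_{ij})$, normalized as in \eqref{normal}, and to any $k\ge3$. We extend $\varphi^0$ by zero components, we set $a^*_{ij}:=a_{ij}$ if $\max(i,j)>3$, and we take the neighborhoods $\cU_m$ in $C(\overline D)^k$. The range of $\cT_\kappa$ lies in $X\times\{0\}$, so \eqref{nobdry} and \eqref{nonzero} still hold.

\medskip
\noindent{\em Claim: Given $N$ and $q_0\in(0,1]$, there are $\eta\in(0,1)$ and $\kappa_0$ such that \eqref{general} has a solution in each of $\cU_1,\dots,\cU_N$ whenever $\kappa\ge\kappa_0$, $q\ge q_0$, $\|V\|_\infty\le\eta$, $\varphi\ge0$ and $\|\varphi-\varphi^0\|_\infty\le\eta$.}

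\medskip
\noindent{\em Proof of the Claim:} Join $(a^*,1,0,\varphi^0)$ to $(a,q,V,\varphi)$ by a segment. The ratios $\lambda_{ij}$ are constant along it. If $\eta$ is small and $\kappa_0$ is large, no problem on the segment has a solution on $\p\cU_m$, $m\le N$. Otherwise, letting $\eta\to0$ and $\kappa_0\to\infty$, Lemma \ref{compact} would give an element of $\cS(\varphi^0)\cap\p\cU_m$, against \eqref{nobdry}. The Claim follows from \eqref{nonzero} and homotopy invariance.

\subsection{Conclusion of the proof}
Let $\Psi:D\to\Om$ be a conformal map. As $\Om$ is smooth, $\Psi$ extends to a diffeomorphism of the closures, see \cite{Pom}. Composition with $\Psi$ preserves \eqref{limit}, and it transforms \eqref{system} into \eqref{general} with $V=0$ and $q=|\Psi'|^2$. Set $\varphi:=\varphi^0\circ\Psi^{-1}$.

If $\tilde\varphi$ is admissible and close to $\varphi$, the Claim gives, for $\kappa\ge\kappa_0$ and each $m\le N$, a solution $u$ of \eqref{system} with $u\circ\Psi\in\cU_m$. By Lemma \ref{compact}, these solutions converge along a sequence $\kappa\to\infty$ to elements of $\cS(\tilde\varphi)$. The $N$ limits are distinct, since the sets $\overline{\cU_m}$ are disjoint. This proves (ii). Taking $\tilde\varphi=\varphi$ and $N$ arbitrary, we obtain (i). \qed

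\section{Proof of Theorems \ref{criterion} and \ref{higher}}\label{lastsec}
\subsection{Proof of Theorem \ref{criterion}}
Solutions of \eqref{system} exist because the total index is $1$, and $\cS(\varphi)\ne\emptyset$ by Lemma \ref{compact}. So (a) implies (b) and (c) by Lemma \ref{unique}. If (a) fails, both (b) and (c) fail by Theorem \ref{planar}. \qed

\subsection{Proof of Theorem \ref{higher}}
For $L\ge2$ consider the smooth domain
$$\Om:=\{(x',x_n)\in\R^{n-1}\times\R:\ (|x'|-L)^2+x_n^2<1\}.$$
Set $z:=|x'|-L+\ii x_n\in D$ and
$$q(z):=\Big(1+\frac{\re z}L\Big)^{-\frac{n-2}2},\qquad V(z):=\frac{(n-2)(n-4)}{4(L+\re z)^2}.$$
A direct computation shows that $u(x)=q(z)w(z)$ solves \eqref{system} in $\Om$ with datum $\varphi=q\varphi^0$ if and only if $w$ solves \eqref{general} in $D$ with datum $\varphi^0$. As $L\to\infty$, we have $q\to1$ and $V\to0$ uniformly. Fix $L$ so large that the Claim of Section \ref{proofsec} applies. For all large $\kappa$ we obtain $N$ solutions of \eqref{system}, with $w$ in $\cU_1,\dots,\cU_N$ respectively. By Lemma \ref{compact}, applied in $\Om$, they converge along a sequence $\kappa\to\infty$ to $N$ distinct elements of $\cS(\varphi)$. \qed

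\section{Appendix}
The following result is known, see \cite{WZ,AB}. We recall a proof for completeness.

\begin{lem}\label{unique}
If \eqref{cycle} holds, then \eqref{system} and \eqref{limit} have at most one solution.
\end{lem}
\begin{proof}
Set $c_1:=1$ and $c_i:=\lambda_{1i}$. By \eqref{cycle}, $\lambda_{ij}=c_j/c_i$. Replacing $u_i$ by $c_iu_i$, we may assume that $a_{ij}=a_{ji}$. Let $u$ and $v$ be two solutions and let $d:=\sum_i|u_i-v_i|$. As $d=0$ on $\p\Om$, it suffices to show that $d$ is subharmonic.

For \eqref{system}, let $s_i:=\operatorname{sign}(u_i-v_i)$. By Kato's inequality,
$$\Delta d\ge\kappa\sum_{i<j}a_{ij}(s_i+s_j)(u_iu_j-v_iv_j)\ge0.$$
For \eqref{limit}, let $d(x)>0$, say $u_i(x)>v_i(x)$. Near $x$ the function $u_i$ is harmonic and the other $u_j$ vanish. Hence $d=u_i-\hat v_i$ is subharmonic near $x$. Since $d\ge0$, it is subharmonic in $\Om$.
\end{proof}

\end{document}
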